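\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathscr C}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title[The formal principle for curves with trivial normal bundle]{A short proof of the projective formal principle for curves with trivial normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of a theorem of Pereira and Thom: a complex projective surface can be recovered, up to birational equivalence, from the formal neighborhood of a smooth curve which has trivial normal bundle and is not a fiber. The proof also applies to singular and reducible curves.
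\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question. Let $Y$ be a compact subvariety of a complex variety $X$. How much of $X$ can be read from its formal completion along $Y$? Throughout, ambient varieties are irreducible and curves are connected. Two pairs $(X,Y)$ and $(X',Y')$ are \emph{formally equivalent} if the completions of $X$ along $Y$ and of $X'$ along $Y'$ are isomorphic.

\begin{dfn}
The {\bf formal principle} holds for $(X,Y)$ if every pair formally equivalent to $(X,Y)$ is biholomorphic to it as a germ along the subvariety.
\end{dfn}

For smooth curves on smooth surfaces, the principle holds when the self-intersection is negative \cite{Grauert} or positive \cite{CG}. It can fail when the self-intersection is zero \cite{Arnold}.

\subsection{Projective formal principle}
Pereira and Thom \cite{PT} proposed to compare only projective pairs.

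\begin{dfn}
Let $X$ be projective. The {\bf projective formal principle} holds for $(X,Y)$ if every formally equivalent pair $(X',Y')$ with $X'$ projective is biholomorphic to $(X,Y)$ as a germ. The {\bf birational formal principle} holds if, for every such pair, some birational map $X\dashrightarrow X'$ restricts to an isomorphism between neighborhoods of $Y$ and $Y'$ which takes $Y$ to $Y'$.
\end{dfn}

Projectivity alone is not enough. Filip and Tosatti \cite{FT} recently showed that the projective formal principle fails for certain elliptic curves with non-torsion normal bundle of degree zero.

\subsection{Smooth curves on projective surfaces}
Our purpose is to give a simpler proof of the main theorem of \cite{PT}. A \emph{fibration} is a morphism onto a smooth curve with connected fibers, and fibers are taken with their scheme structure.

\begin{THM}[Pereira--Thom]\label{THM:A}
Let $C$ be a smooth curve with trivial normal bundle on a smooth projective surface $S$. Then the projective formal principle holds for $(S,C)$. If $C$ is not a fiber of a fibration on $S$, then the birational formal principle holds as well.
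\end{THM}

The only earlier proof we know is that of \cite{PT}, which is also outlined in \cite[Theorem 8.2]{Pereira}. For fibers it quotes Hirschowitz \cite{Hirschowitz}. For the other curves it has three stages. First, following \cite{CLPT}, it constructs a closed rational $1$-form with a double pole along $C$ and normalizes its periods. Next, it proves that formal isomorphisms converge, by Artin approximation and a study of formal flows. Finally, it extends the resulting biholomorphism by means of Ueda's pseudoconcavity theorem \cite{Ueda} and of results on holomorphic convexity and meromorphic extension.

We replace these three stages by one observation, Proposition \ref{P:poles}: \emph{a system of principal parts which has no poles on the formal neighborhood of $C$ has no poles on its Zariski closure.} It follows in a few lines from the basic properties of the Albanese map. We apply it twice to the graph of a formal isomorphism between $(S,C)$ and $(S',C')$. Let $y$ and $y'$ be suitable local equations of $C$ and $C'$. The principal parts $1/y-1/y'$ show that the Zariski closure of the graph is a surface. The principal parts $1/y$ then show that this surface has degree one over $S$. No question of convergence arises in this argument. Artin's theorem is needed only for fibers, a case which we also prove. The second theorem of \cite{PT}, on closed $1$-forms on K\"ahler manifolds, is neither used nor reproved.

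\subsection{Divisors on projective surfaces}
The smoothness of $C$ plays almost no role, and we obtain the following extension.

\begin{THM}\label{THM:B}
Let $D$ be an effective divisor, with support $|D|$, on a smooth projective surface $S$. Assume that $H^0(D,\OO_D)=\C$ and $\OO_S(D)_{|D}\simeq\OO_D$. Then the projective formal principle holds for $(S,|D|)$. If $D$ is not a fiber of a fibration on $S$, then the birational formal principle holds as well.
\end{THM}

The condition $H^0(D,\OO_D)=\C$ is satisfied by every connected reduced divisor. For these, the first assertion is in \cite[Section 4.3]{PT}. The second was not obtained there, because Ueda's theorem was not available for singular curves.

\subsection{Sources of the ideas}
The cocycle of Section \ref{S:Ueda} is Ueda's \cite{Ueda}, and Lemma \ref{L:constant} is well known. Proposition \ref{P:fiber} is due to Neeman \cite[Article 2, Theorem 5.1]{Neeman}. The quotient of the Albanese variety in Lemma \ref{L:Albanese} is a classical tool for producing fibrations, see \cite{Neeman,Totaro}. The fact that the Ueda class comes from $H^1(S,\OO_S)$ is also the starting point of \cite{PT}. Bounding the dimension of a Zariski closure is the usual way to prove algebraicity, see \cite{Bost}. The passage from an algebraic graph to a common \'etale neighborhood in Lemma \ref{L:etale} follows Gieseker \cite{Gieseker}, see also \cite{Badescu}. For fibers we use Hirschowitz's idea of applying Artin's theorem in a parameter space. What we believe to be new is Proposition \ref{P:poles} and its two applications to the graph.

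\section{Ueda theory to first order}\label{S:Ueda}

From now on, $C$ is a smooth curve with trivial normal bundle on a smooth projective surface $S$, $I$ is its ideal sheaf, and $\CC$ is the completion of $S$ along $C$. An isomorphism of completions is a compatible sequence of isomorphisms of infinitesimal neighborhoods. In projective varieties these neighborhoods are projective schemes, so by GAGA the analytic and the algebraic notions of formal isomorphism agree. We work in the Zariski topology, except in Lemma \ref{L:fiber}.

We will use freely that a \v Cech $1$-cocycle with zero cohomology class is a coboundary on the covering on which it is given.

\subsection{Ueda class}
Fix a trivialization of $I/I^2$ and lift it locally. We get an open covering $\{U_i\}$ of $S$ and equations $y_i\in\OO_S(U_i)$ of $C$ such that $y_j/y_i=1$ on $C\cap U_i\cap U_j$. When $U_i$ misses $C$, the function $y_i$ is a unit. The functions
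\begin{equation}\label{E:cocycle}
a_{ij}=\frac1{y_i}-\frac1{y_j}=\frac{y_j/y_i-1}{y_j}
\end{equation}
are regular on $U_i\cap U_j$, and define a class $a\in H^1(S,\OO_S)$. Its restriction
\[
u=a_{|C}\in H^1(C,\OO_C)
\]
is the (first) {\bf Ueda class} of $C$.

\begin{lemma}\label{L:constant}
If $u\ne0$ then $H^0(\CC,\OO_\CC)=\C$.
\end{lemma}
\begin{proof}
Suppose that $h$ is a non-constant formal function. After subtracting the constant $h_{|C}$, we can write $h=g_iy_i^n$ with $n\ge1$ as large as possible. The restrictions of the $g_i$ to $C$ glue to a non-zero constant, which we may take to be $1$. Write $g_i=1+b_iy_i$. By \eqref{E:cocycle},
\[
1+b_iy_i=(1+b_jy_j)(1+a_{ij}y_j)^n .
\]
Reducing modulo $I^2$ gives $b_i-b_j=n\,a_{ij}$ on $C$. Hence $u=0$.
\end{proof}

\subsection{Zariski closure of a formal neighborhood}\label{S:closure}
Let $U\subset S$ be an affine open set such that $U\cap C$ is non-empty and connected. The ring $R=\OO_\CC(U\cap C)$ is the $I$-adic completion of $\OO_S(U)$. It is regular and has connected spectrum, so it is a normal domain. By Krull's intersection theorem, it embeds in $\widehat\OO_{S,x}$ for every $x\in U\cap C$. Thus formal functions obey the identity principle.

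The {\bf Zariski closure} of a morphism $\gamma:\CC\to X$ to a variety is the smallest closed subscheme $Z\subset X$ through which $\gamma$ factors. By the identity principle, $Z$ is the scheme-theoretic image of $\Spec\widehat\OO_{S,x}\to X$, for any $x\in C$. Therefore $Z$ is reduced and irreducible, and $\gamma^*$ embeds $\C(Z)$ in the fraction field of each of the rings $R$.

\section{Rational functions with prescribed principal parts}

\subsection{Restriction of cohomology classes}
The next lemma contains all the Hodge theory that we need.

\begin{lemma}\label{L:Albanese}
Let $\iota:C\to X$ be a morphism to a projective manifold. There is a morphism $q:X\to B$ to an abelian variety such that $q(\iota(C))=\{0\}$ and every class $c\in H^1(X,\OO_X)$ with $\iota^*c=0$ lies in $q^*H^1(B,\OO_B)$.
\end{lemma}
\begin{proof}
Choose compatible base points. Let $B$ be the cokernel of $\Alb(C)\to\Alb(X)$, and let $q$ be the Albanese map of $X$ followed by the projection to $B$. Then $q\circ\iota=0$. Hodge symmetry commutes with pull-backs, so $c$ is the class of $\overline\alpha$ for a holomorphic $1$-form $\alpha$ with $\iota^*\alpha=0$. The invariant form on $\Alb(X)$ which corresponds to $\alpha$ pulls back to zero on $\Alb(C)$. Hence it descends to a form $\beta$ on $B$, and $c=q^*[\,\overline\beta\,]$.
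\end{proof}

\subsection{Curves with zero Ueda class}

\begin{prop}[Neeman]\label{P:fiber}
If $u=0$ then $C$ is a fiber of a fibration on $S$.
\end{prop}
\begin{proof}
Apply Lemma \ref{L:Albanese} to the inclusion of $C$ in $S$, and let $V\subset B$ be an affine neighborhood of $0$. The class $a$ comes from $B$, so it vanishes on the neighborhood $W=q^{-1}(V)$ of $C$. Write $a_{ij}=r_i-r_j$ with $r_i\in\OO_S(U_i\cap W)$. The functions $1/y_i-r_i$ glue to a morphism $h:W\to\mathbb P^1$ with $h^*(\infty)=C$.

Blow up points outside $W$ to extend $h$ to a morphism $\widetilde S\to\mathbb P^1$, and let $f:\widetilde S\to T$ be the fibration given by its Stein factorization. The curve $C$ is a reduced connected component of the fiber over $\infty$, so it is a fiber of $f$. The exceptional curves miss this fiber and are therefore contracted by $f$. Thus $f$ descends to $S$.
\end{proof}

\subsection{Curves with non-zero Ueda class}
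A {\bf system of principal parts} on a projective manifold $X$ consists of an open covering $\{W_i\}$ and of rational functions $m_i$ on $W_i$ such that $m_i-m_j$ is regular on $W_i\cap W_j$. The poles of the $m_i$ form a divisor on $X$, the polar divisor of the system.

\begin{prop}\label{P:poles}
Assume $u\neq0$. Let $\gamma:\CC\to X$ be a morphism to a projective manifold, with Zariski closure $Z$. Let $\{(W_i,m_i)\}$ be a system of principal parts on $X$ whose polar divisor does not contain $Z$. If every $\gamma^*m_i$ is regular on $\gamma^{-1}(W_i)$, then every ${m_i}_{|Z}$ is regular on $Z\cap W_i$.
\end{prop}
\begin{proof}
Apply Lemma \ref{L:Albanese} to $\iota=\gamma_{|C}$. The morphism $q\circ\gamma$ sends $C$ to $0$, so it takes values in an affine neighborhood of $0$. Its coordinates are global formal functions, and these are constant by Lemma \ref{L:constant}. Hence $Z\subset q^{-1}(0)$.

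Let $c\in H^1(X,\OO_X)$ be the class of $\{m_i-m_j\}$. On $C$ this cocycle becomes the coboundary of $\{(\gamma^*m_i)_{|C}\}$, so $\iota^*c=0$. Thus $c$ comes from $B$, and consequently $c_{|Z}=0$.

Write $(m_i-m_j)_{|Z}=r_i-r_j$ with $r_i\in\OO_Z(Z\cap W_i)$. The functions ${m_i}_{|Z}-r_i$ glue to an element $h\in\C(Z)$. Its pull-back $\gamma^*h$ is regular on all of $\CC$, so it is constant by Lemma \ref{L:constant}. Since $\gamma^*$ is injective on $\C(Z)$, the function $h$ is constant, and ${m_i}_{|Z}=r_i+h$ is regular.
\end{proof}

\section{Algebraicity of formal isomorphisms}

Let $(S',C')$ be a pair with $S'$ projective, let $\CC'$ be the completion of $S'$ along $C'$, and let $\widehat\varphi:\CC\to\CC'$ be an isomorphism. It identifies the complete local rings, so $S'$ is a surface which is smooth along $C'$. After resolving its singularities, we may assume that $S'$ is smooth. Let
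\[
\gamma=(\mathrm{id},\widehat\varphi):\CC\longrightarrow S\times S'
\]
be the graph of $\widehat\varphi$, and let $Z$ be its Zariski closure. Note that $Z$ dominates both $S$ and $S'$.

\subsection{The closure of the graph}

\begin{lemma}\label{L:surface}
If $u\ne0$ then $\dim Z=2$.
\end{lemma}
\begin{proof}
Use $\widehat\varphi$ to transport the trivialization of $I/I^2$ to $C'$, and lift it to equations $y'_k$ of $C'$ on an open covering $\{U'_k\}$ of $S'$. By \eqref{E:cocycle} and its analogue on $S'$, the functions
\[
m_{ik}=\frac1{y_i}-\frac1{y'_k}\qquad\text{on } U_i\times U'_k
\]
form a system of principal parts on $S\times S'$. Its polar divisor $C\times S'+S\times C'$ does not contain $Z$. Since the trivializations correspond, $\widehat\varphi^*y'_k=y_i(1+e_{ik}y_i)$ for some formal function $e_{ik}$. Hence $\gamma^*m_{ik}=e_{ik}/(1+e_{ik}y_i)$ is regular. By Proposition \ref{P:poles}, the $m_{ik}$ restrict to regular functions on $Z$.

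Consider the set $F=Z\cap(C\times S')$. On $Z$ we have the identities
\[
y'_k=y_i\,(1+m_{ik}\,y'_k)\qquad\text{and}\qquad a_{ij}=m_{ik}-m_{jk}.
\]
The first shows that $F\subset C\times C'$. The second shows that $F$ contains no curve $C\times\{x'\}$: otherwise we could fix $k$ with $x'\in U'_k$, restrict the identity to this curve, and get $u=0$. Hence $\dim F\le1$. But $F$ is non-empty and is locally cut out in $Z$ by the single equation $y_i=0$. So $\dim Z\le 2$, and equality holds because $Z$ dominates $S$.
\end{proof}

\begin{lemma}\label{L:etale}
If $\dim Z=2$ then $\gamma$ lifts to a morphism $\sigma:\CC\to\Sigma$, where $\Sigma\to Z$ is a projective resolution of singularities. The projections $p:\Sigma\to S$ and $p':\Sigma\to S'$ are \'etale along $\sigma(C)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be, for the moment, the normalization of $Z$. By Section \ref{S:closure}, $\gamma$ is given locally by injections of coordinate rings of $Z$ into normal domains. These extend uniquely to the integral closures, so $\gamma$ lifts to $\sigma:\CC\to\Sigma$. For $x\in C$ and $z=\sigma(x)$, the composition
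\[
\widehat\OO_{S,x}\xrightarrow{\ p^*\ }\widehat\OO_{\Sigma,z}\xrightarrow{\ \sigma^*\ }\widehat\OO_{S,x}
\]
is the identity, so $\sigma^*$ is surjective. The complete local rings of a normal variety are domains \cite[Chapter VIII, \S13]{ZS}, and both rings have dimension two. Hence $\sigma^*$ is an isomorphism. So are $p^*$ and, because $\sigma^*\circ p'^*=\widehat\varphi^*$, also $p'^*$. Thus $p$ and $p'$ are \'etale at $z$, and $\Sigma$ is smooth at $z$. It remains to resolve the singular points of $\Sigma$, which lie away from $\sigma(C)$.
\end{proof}

\subsection{Fibers of fibrations}
For fibers we rely on two general theorems.
\begin{enumerate}
\item If $S\to T$ is a flat projective morphism of varieties and $S'$ is projective, then the functor on $T$-schemes $T_1\mapsto\Hom(S\times_TT_1,S')$ is represented by a scheme $H$ locally of finite type over $T$ \cite[\S4.c]{Grothendieck}.
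\item Let $G(t,w)$ be a finite system of convergent power series. A formal solution $w(t)$ of $G(t,w(t))=0$ with $w(0)=0$ agrees to any prescribed order with a convergent solution \cite[Theorem 1.2]{Artin}.
\end{enumerate}

\begin{lemma}\label{L:fiber}
If $C$ is a fiber of a fibration $f:S\to T$, then the germs $(S,C)$ and $(S',C')$ are biholomorphic.
\end{lemma}
\begin{proof}
The morphism $f$ is flat, so (1) applies. Let $t$ be a local coordinate on $T$ centered at $f(C)$, so that $nC=S\times_T\Spec\C[t]/(t^n)$. The restrictions of $\widehat\varphi$ to the schemes $nC$ define a formal section of $H\to T$ at $t=0$. By (2), applied in an affine chart of $H$, there is a holomorphic section over a disc $\Delta$ which agrees with it modulo $t^2$. Composing with the universal morphism $S\times_TH\to S'$, we get a holomorphic map $f^{-1}(\Delta)\to S'$ which equals $\widehat\varphi$ on $2C$. This map sends $C$ bijectively to $C'$ and has invertible differential at every point of $C$. As $C$ is compact, it is a biholomorphism between neighborhoods of $C$ and $C'$.
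\end{proof}

\subsection{Proof of Theorem \ref{THM:A}}
If $C$ is a fiber, we apply Lemma \ref{L:fiber}. Otherwise $u\neq0$ by Proposition \ref{P:fiber}, and Lemmas \ref{L:surface} and \ref{L:etale} provide $\Sigma$, $\sigma$, $p$ and $p'$.

The curve $\Gamma=\sigma(C)$ is mapped isomorphically onto $C$ by $p$, which is \'etale along $\Gamma$. Therefore
\[
p^*C=\Gamma+E,
\]
where $E$ is an effective divisor disjoint from $\Gamma$. Consider the system of principal parts on $\Sigma$ given by
\[
0\ \text{ on }\ \Sigma\setminus|E|,\qquad\qquad \frac1{y_i\circ p}\ \text{ on }\ p^{-1}(U_i)\setminus\Gamma .
\]
Its polar divisor is $E$. Its pull-back by $\sigma$ is zero, since only the first open set meets $\Gamma$. The Zariski closure of $\sigma$ is $\Sigma$, so Proposition \ref{P:poles} gives $E=0$.

Thus each point of $C$ has exactly one preimage under the proper morphism $p$, and $p$ is \'etale there. Over a Zariski neighborhood of $C$, the morphism $p$ is then finite \'etale of degree one, that is, an isomorphism. The same argument, with $1/(y'_k\circ p')$ in place of $1/(y_i\circ p)$, shows that $p'$ is an isomorphism over a Zariski neighborhood of $C'$. The birational map
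\[
p'\circ p^{-1}:S\dashrightarrow S'
\]
is therefore an isomorphism between Zariski neighborhoods of $C$ and $C'$, and it induces $\widehat\varphi$. \qed

\subsection{Divisors with trivial normal bundle}
To prove Theorem \ref{THM:B}, replace $C$ by the scheme $D$ and $C'$ by the divisor $D'=\widehat\varphi(D)$ throughout. In particular $I=\OO_S(-D)$, and the $y_i$ are equations of $D$ with $y_j/y_i\equiv1$ modulo $I$. The hypothesis $H^0(D,\OO_D)=\C$ is what the proof of Lemma \ref{L:constant} requires, and it implies that $|D|$ is connected. Smoothness or irreducibility of $C$ was used in only two other places.

The first is Lemma \ref{L:Albanese}. Given $\iota:D\to X$, let $B$ be the quotient of $\Alb(X)$ by the sum of the images of the $\Alb(\widetilde C_\nu)$, where the $\widetilde C_\nu$ are the normalizations of the components $C_\nu$ of $|D|$. Then $q\circ\iota$ is constant on each $C_\nu$. It therefore sends the connected set $|D|$ to one point, which we take as the origin. As before, every class in $H^1(X,\OO_X)$ which vanishes on all the $\widetilde C_\nu$ comes from $B$. The proofs of Propositions \ref{P:fiber} and \ref{P:poles} use nothing else about $q$. The first of them now shows that, if $D$ is not a fiber, then $a$ has non-zero restriction to some component, say $C_1$. In particular $u\ne0$.

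The second is the dimension count in Lemma \ref{L:surface}. Let $x\in C_1$ be a point which lies on no other component, and set $C_1'=\widehat\varphi(C_1)$. The two identities in that proof show that $F$ is contained in $C_1\times C_1'$ near $\gamma(x)$, and that $F$ contains no curve $C_1\times\{x'\}$. Hence $F$ has dimension at most one at $\gamma(x)$. Since $Z$ is irreducible, $\dim Z=2$.

The remaining steps are unchanged, and Theorem \ref{THM:B} follows. \qed

\end{document}
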